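# A short proof of the Dubinin–Vuorinen theorem on relative capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubinin and Vuorinen proved that the quotient of inner radii $r(D\setminus E,z)/r(D,z)$ has a second-order expansion at an analytic boundary point. They also showed that, for the half-plane, its coefficient gives the half-plane capacity. We give a short proof of both statements in full generality. Minus the logarithm of the quotient is the diagonal of a nonnegative kernel that is harmonic in each variable. One elementary inequality, applied once in each variable, gives the expansion. It also gives a uniform error bound and removes the restriction to perpendicular approach.

## 1. Introduction

Let $g_\Omega$ be the Green function of a domain $\Omega\subset\overline{\mathbb C}$. The *inner radius* of $\Omega$ at a finite point $w$ is defined by

$$g_\Omega(z,w)=-\log|z-w|+\log r(\Omega,w)+o(1),\qquad z\to w .$$

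For an open set, one uses the component containing $w$. The following two theorems are Theorems 2.1 and 2.6 of [3].

**Theorem A.** *Let $D\subset\overline{\mathbb C}$ be a domain, and let $z_0$ be a finite accessible boundary point near which $\partial D$ is an analytic arc $\gamma$. Let $E$ be a relatively closed subset of $D$ at positive inner distance from $z_0$. Then there is a constant $c\ge0$, depending only on $D$, $E$ and $z_0$, such that*

$$\frac{r(D\setminus E,z)}{r(D,z)}=1-c\,|z-z_0|^2+o(|z-z_0|^2) \tag{1}$$

*as $z\to z_0$ along any path in $D$ perpendicular to $\gamma$ at $z_0$.*

If $D$ lies on both sides of $\gamma$, the accessible point $z_0$ includes a choice of side. The inner distance and the approach to $z_0$ then refer to that side. No connectivity or regularity is assumed of $E$ or of the rest of $\partial D$.

The *relative capacity* is $\operatorname{relcap}E=c/2$. The quotient in (1) is conformally invariant, so inversion gives the same theorem for $z_0=\infty$, with $1/|z|$ in place of $|z-z_0|$.

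Now let $E$ be a bounded, relatively closed subset of $H=\{\operatorname{Im}z>0\}$. Let $W$ be planar Brownian motion and $\tau$ its exit time from $H\setminus E$. The *half-plane capacity* [6] is

$$\operatorname{hcap}E=\lim_{y\to\infty}y\,\mathbf E^{iy}[\operatorname{Im}W_\tau]. \tag{2}$$

**Theorem B.** *For $D=H$, $z_0=\infty$ and every bounded, relatively closed $E\subset H$, we have $\operatorname{relcap}E=\operatorname{hcap}E$.*

### Previous proofs

Dubinin [2] treated the half-plane, and identified the coefficient with half-plane capacity when $H\setminus E$ is simply connected. Rohde and Wong [9, Proposition 2.3] gave an independent proof of the simply connected case, with an error estimate, using the Riemann map of $H\setminus E$. For a recent use of relative capacity, see [5, §8].

The only proof of the general theorems that I know is that of [3]. For Theorem A it proceeds as follows:

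1. Map all of $D$ conformally into $H$, and double the image of $D\setminus E$ across an interval.
2. Express the inner radius through the regular part of the Green function of the doubled domain.
3. Combine three second-order Taylor expansions of this regular part in four real variables.
4. Repeat for $D$, and divide the two resulting third-order expansions.

For Theorem B it constructs an auxiliary harmonic function and expands its boundary values to second order.

### What is new

We subtract the two Green functions at the outset and use the fact that the difference is nonnegative. The four steps above are then replaced by the single line (5). We need no global conformal map, no doubled domain, no joint smoothness of a Green function, and no expansion of either inner radius. Theorem B follows by applying the inequalities $1-1/x\le\log x\le x-1$ to the boundary values of the same difference.

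The argument also proves more than (1). Section 5 gives a two-point expansion that holds for unrestricted approach, including tangential approach, with a relative error that is uniform in $E$.

The ingredients are classical. The lemma in Section 3 is the boundary Harnack inequality for a half-disc, and we include its short proof. The difference of two Green functions is used in [1] to localize the leading-order boundary asymptotics of the inner radius. Its mixed normal derivative is, up to normalization, a mass of the Brownian bubble measure, whose relation to half-plane capacity is noted in [7, §3.4]; see also [4, §4.2]. None of these results is used below.

## 2. Standard facts

We use the following textbook facts [8, Chapter 4] about a domain $\Omega\subset\overline{\mathbb C}$ whose boundary contains an arc. The third is needed only for Theorem B.

**(G1)** The Green function $g_\Omega$ exists and is positive and symmetric. The function $g_\Omega(\cdot,w)$ is harmonic in $\Omega\setminus\{w\}$. If $G$ is a subdomain of $\Omega$, then $g_G\le g_\Omega$.

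**(G2)** The function $g_\Omega(\cdot,w)$ tends to $0$ at all boundary points outside a polar set. It tends to $0$ at every point of any arc contained in $\partial\Omega$.

**(G3)** Let $f$ be continuous on $\partial\Omega$. A bounded harmonic function in $\Omega$ with boundary values $f$ outside a polar set is the integral of $f$ against harmonic measure.

By Kakutani's theorem, harmonic measure is the exit distribution of Brownian motion. This serves only to match the notation in (2).

## 3. Proof of Theorem A

Write $B^+=\{s:|s|<1,\ \operatorname{Im}s>0\}$ and $I=(-1,1)$. For $0<\varepsilon<1$ put

$$C_\varepsilon=\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^4 .$$

**Lemma.** *Let $u\ge0$ be harmonic in $B^+$ and tend to $0$ at each point of $I$. If $s,s'\in B^+$ and $|s|,|s'|\le\varepsilon$, then*

$$\frac{u(s)}{\operatorname{Im}s}\le C_\varepsilon\,\frac{u(s')}{\operatorname{Im}s'} .$$

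*Proof.* The reflection $u(\bar s)=-u(s)$ extends $u$ harmonically to the unit disc. By considering $u(\lambda s)$ and letting $\lambda\uparrow1$, we may assume that $u$ is continuous on the closed disc. Pair the points $e^{\pm i\theta}$ in Poisson's formula. Since $|e^{-i\theta}-s|^2-|e^{i\theta}-s|^2=4\sin\theta\,\operatorname{Im}s$, we get

$$\frac{u(s)}{\operatorname{Im}s}=\frac2\pi\int_0^\pi\frac{1-|s|^2}{|e^{i\theta}-s|^2\,|e^{-i\theta}-s|^2}\;u(e^{i\theta})\sin\theta\,d\theta .$$

Here $u(e^{i\theta})\sin\theta\ge0$. For $|s|\le\varepsilon$, the fraction in the integrand lies between $(1-\varepsilon)/(1+\varepsilon)^3$ and $(1+\varepsilon)/(1-\varepsilon)^3$. The ratio of these bounds is $C_\varepsilon$. ∎

**Step 1: a local coordinate.** An analytic parametrization of $\gamma$ extends to a conformal map $\varphi$ of a small disc about $0$, with $\varphi(0)=z_0$. Orient it so that the upper half-disc is mapped into $D$, on the given side of $\gamma$. The image of the segment from $0$ to $s$ has length $O(|s|)$, and $E$ is at positive inner distance from $z_0$. So the image of a small enough upper half-disc misses $E$. After rescaling,

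$$\varphi(B^+)\subset D\setminus E,\qquad \varphi(I)\subset\gamma. \tag{3}$$

Let $G$ be the component of $D\setminus E$ containing $\varphi(B^+)$.

**Step 2: the kernel.** For $z,w\in G$ put

$$k(z,w)=g_D(z,w)-g_G(z,w).$$

The logarithmic poles cancel, so $k$ extends to the diagonal, and

$$\frac{r(D\setminus E,z)}{r(D,z)}=e^{-k(z,z)} . \tag{4}$$

By (G1), $k$ is harmonic in each variable and $0\le k\le g_D$. By (G2), it therefore tends to $0$ when one variable is fixed and the other tends to a point of $\gamma$. Thus $k(\varphi(s),\varphi(t))$ satisfies the hypotheses of the lemma in $s$ for each fixed $t\in B^+$, and in $t$ for each fixed $s\in B^+$.

**Step 3: the lemma in each variable.** Put

$$K(s,t)=\frac{k(\varphi(s),\varphi(t))}{\operatorname{Im}s\,\operatorname{Im}t}\ge 0 .$$

For any $s,t,s',t'\in B^+$ of modulus at most $\varepsilon$, the lemma gives

$$K(s,t)\le C_\varepsilon\,K(s',t)\le C_\varepsilon^2\,K(s',t'). \tag{5}$$

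Fixing $s',t'$ shows that $K$ is bounded near $(0,0)$. Moreover, (5) gives $\limsup K\le C_\varepsilon^2\liminf K$ at $(0,0)$ for every $\varepsilon$. Since $C_\varepsilon\to1$ as $\varepsilon\to0$, the function $K$ has a finite limit $q\ge0$ at $(0,0)$. By (4), with $z=\varphi(s)$,

$$\frac{r(D\setminus E,z)}{r(D,z)}=e^{-K(s,s)(\operatorname{Im}s)^2}=1-\big(q+o(1)\big)(\operatorname{Im}s)^2,\qquad s\to0 . \tag{6}$$

Along a path perpendicular to $\gamma$ at $z_0$ we have $\operatorname{Im}s\sim|s|\sim|z-z_0|/|\varphi'(0)|$. This proves (1), with $c=q/|\varphi'(0)|^2$ for every such path. Since (1) determines $c$ and does not involve $\varphi$, the constant depends only on $D$, $E$ and $z_0$. ∎

## 4. Proof of Theorem B

Choose $R$ with $E\subset\{|\zeta|\le R\}$, and let $y>R$. Let $G$ be the unbounded component of $H\setminus E$, and put $k=g_H-g_G$ as before. We have

$$g_H(\zeta,iy)=\frac12\log\frac{|\zeta+iy|^2}{|\zeta-iy|^2},\qquad |\zeta+iy|^2-|\zeta-iy|^2=4y\operatorname{Im}\zeta .$$

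The inequalities $1-1/x\le\log x\le x-1$ therefore give

$$\frac{2y\operatorname{Im}\zeta}{(y+R)^2}\le g_H(\zeta,iy)\le\frac{2y\operatorname{Im}\zeta}{(y-R)^2},\qquad\zeta\in E\cup\mathbb R . \tag{7}$$

(On $\mathbb R$ all three terms vanish.)

The harmonic function $k(\cdot,iy)$ is bounded in $G$, because it is continuous at $iy$ and lies between $0$ and $g_H(\cdot,iy)$. By (G2), it has boundary values $g_H(\cdot,iy)$ outside a polar set. So (G3) gives $k(iy,iy)=\mathbf E^{iy}[g_H(W_\tau,iy)]$. Put $\zeta=W_\tau$ in (7), take expectations and multiply by $y^2$:

$$\frac{2y^2}{(y+R)^2}\;y\,\mathbf E^{iy}[\operatorname{Im}W_\tau]\;\le\; y^2k(iy,iy)\;\le\;\frac{2y^2}{(y-R)^2}\;y\,\mathbf E^{iy}[\operatorname{Im}W_\tau].$$

As $y\to\infty$, the outer terms tend to $2\operatorname{hcap}E$ by (2). The middle term tends to $2\operatorname{relcap}E$ by (4) and Theorem A. ∎

## 5. Two by-products

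The proofs of Theorems A and B are complete. We record what else the argument gives.

### Unrestricted approach, with a uniform error

**Corollary.** *In the setting of Theorem A, let $\varphi$ and $G$ be as in Step 1, and put $d(z)=\operatorname{dist}(z,\gamma)$. As $z,w\to z_0$ in any manner from the given side of $\gamma$,*

$$g_D(z,w)-g_G(z,w)=c\,d(z)\,d(w)\,\big(1+O(|z-z_0|+|w-z_0|)\big). \tag{8}$$

*In particular,*

$$\log\frac{r(D,z)}{r(D\setminus E,z)}=c\,d(z)^2\big(1+O(|z-z_0|)\big).$$

*For fixed $D$ and $\varphi$, the error terms are uniform over all relatively closed sets $E$ that miss $\varphi(B^+)$.*

*Proof.* Take $\varepsilon=\max(|s|,|t|)$. Let $s',t'\to0$ in (5), and also in (5) with the two pairs exchanged. This gives the explicit bounds

$$C_\varepsilon^{-2}\,q\le K(s,t)\le C_\varepsilon^{2}\,q .$$

Since $C_\varepsilon=1+O(\varepsilon)$ and $q=c|\varphi'(0)|^2$, it remains to check that

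$$d(\varphi(s))=|\varphi'(0)|\,(\operatorname{Im}s)\,\big(1+O(|s|)\big).$$

A point of $\gamma$ nearest to $\varphi(s)$ lies within $2|\varphi(s)-z_0|$ of $z_0$. For small $s$ it is therefore $\varphi(x)$ with $x$ real and $x=O(|s|)$. For all real $x=O(|s|)$ we have

$$|\varphi(s)-\varphi(x)|=|\varphi'(0)|\,|s-x|\,\big(1+O(|s|)\big).$$

Finally, $|s-x|\ge\operatorname{Im}s$, with equality at $x=\operatorname{Re}s$. ∎

Formula (8) represents $2\operatorname{relcap}E$ as the mixed normal derivative of $g_D-g_G$ at $(z_0,z_0)$. It takes the place of the representation in [3] through Green functions of doubled domains.

### Non-analytic arcs

Remark 2.5 of [3] observes that analyticity of $\gamma$ can be replaced by a first-order condition on the conformal map. Our proof covers this case too.

Let $\gamma\subset\partial D$ be any Jordan arc. Let $\varphi:B^+\to\mathbb C$ be conformal, extend continuously to $I$, and satisfy (3). The derivation of (6) uses nothing more, so (6) holds with no smoothness assumption on $\gamma$.

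Suppose also that $\varphi(s)=z_0+as+o(s)$ as $s\to0$ in $B^+\cup I$, with $a\ne0$. Then perpendicular approach again means $\operatorname{Im}s\sim|s|\sim|z-z_0|/|a|$, and (1) follows with $c=q/|a|^2$.
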